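\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{A Short Proof of the Maximum Rate of Unitary-Weight, Single-Symbol Decodable STBCs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Space-time block codes (STBCs) from square complex orthogonal designs are single-symbol decodable (SSD), but for $2^a$ transmit antennas their rate cannot exceed $\frac{a+1}{2^a}$ complex symbols per channel use. Karmakar, Srinath and Rajan showed that square SSD codes with unitary weight matrices have maximum rate $\frac{a}{2^{a-1}}$. In this paper, a short and self-contained proof of their theorem is given. Giving up two symbols allows the size of the weight matrices to be halved, so a code violating the bound would lead to three symbols on two antennas. This is impossible because two planes through the origin of $\mathbb{R}^3$ have a line in common. The only tool beyond rank and trace is the diagonalization of one anti-Hermitian matrix at each step. The same proof gives the bound for every square full-diversity SSD code, whether or not its weight matrices are unitary.
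\end{abstract}

\section{Introduction}
\label{sec_intro}

Complex orthogonal designs (CODs) \cite{TJC} provide full transmit diversity while allowing each information symbol to be decoded separately. The price is a low rate: a square COD for $2^a$ antennas carries at most $a+1$ complex symbols in $2^a$ channel uses \cite{TiH}. Other SSD codes do better. The co-ordinate interleaved orthogonal designs (CIODs) \cite{KhR} and the minimum-decoding-complexity codes of \cite{YGT}, \cite{WWX} are assembled from CODs of half the size, and they carry $2a$ symbols.

Karmakar, Srinath and Rajan \cite[Theorem 1]{KSR} proved that $2a$ is the maximum for SSD codes with unitary weight matrices. Their proof rests on two results from \cite{ShM}: at most $2a+1$ invertible matrices of size $2^a$ anticommute pairwise, and the products of $2a$ such matrices form a basis of the space of all matrices of that size. They derive sign rules for these $4^a$ products, expand the weight matrices in this basis, and exclude $2a+2$ and $2a+1$ symbols in turn. The earlier proof in \cite{KaR} uses representations of finite groups and Schur's lemma. We know of no other proof.

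The contributions of this paper are the following.
\begin{itemize}
\item We prove the theorem of \cite{KSR}, including achievability, from elementary linear algebra. The upper bound consists of a halving step and a dimension count for $2\times 2$ matrices. It uses no bound on the number of anticommuting matrices, no basis of products and no representation theory.
\item The proof needs only one invertible matrix in the real span of the weight matrices of each symbol. It therefore gives the maximum rate of all square full-diversity SSD codes for $2^a$ antennas. For such codes, this answers the question on the rate of non-unitary-weight codes raised in \cite[Section VI]{KSR}. Full-diversity SSD codes were treated in \cite{KhR} under an extra hypothesis, namely \eqref{eq_self} below.
\end{itemize}

The ingredients have the following origins. Splitting the space by means of one matrix, so that the matrices anticommuting with it become block off-diagonal, is a classical way to count anticommuting matrices; see \cite{New}, \cite[Chapter 1]{Sha} for that problem. The version closest to our halving step is the one in Hrube\v{s} \cite[Section 5]{Hru}. Normalizing a weight matrix to the identity is standard and is used in \cite{KSR}. Berhuy, Markin and Sethuraman \cite{BMS} do so for invertible weight matrices, and then count dimensions in the space of anti-Hermitian matrices. The code with which we attain the bound is not new: it is a block-diagonal form of the constructions in \cite{YGT}, \cite{KaR}, applied to the usual recursively built CODs \cite{TiH}, \cite{SuX}. What we add is the observation that halving can be applied to both weight matrices of every remaining symbol at once, and that it should be stopped at size $2$, where a dimension count gives the sharp bound.

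Section \ref{sec_model} fixes the model and the definitions. Section \ref{sec_norm} restates the problem in terms of subspaces and normalizes them. The main theorem is proved in Section \ref{sec_bound} and extended to full-diversity codes in Section \ref{sec_div}. Section \ref{sec_disc} closes with two questions.

\textit{Notations}: We write $j=\sqrt{-1}$. The conjugate transpose and the trace of a matrix $X$ are $X^H$ and $\tr(X)$, and $X$ is anti-Hermitian if $X^H=-X$. The identity matrix of size $n$ is $I_n$, a zero matrix of any size is $O$, and $\diag(\cdot)$ is a diagonal or block-diagonal matrix. A complex number $x$ has real part $x_I$, imaginary part $x_Q$ and conjugate $x^*$. For matrices of the same size, we write
\begin{equation*}
X\perp Y \quad\text{if}\quad X^HY+Y^HX=O,
\end{equation*}
and then call $X$ and $Y$ \emph{orthogonal}.

\section{System Model}
\label{sec_model}

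We use the setting of \cite{KSR}. A codeword $S\in\mathbb{C}^{n\times n}$ is sent from $n$ antennas in $n$ channel uses. The receiver knows the channel matrix $H$, and observes $SH$ in white Gaussian noise.

\begin{definition}[Linear STBC and its rate]
A square linear STBC in $k$ complex symbols has the codewords
\begin{equation}
\label{eq_code}
S=\sum_{i=1}^{k}\left(x_{iI}A_{iI}+x_{iQ}A_{iQ}\right),
\end{equation}
where $x_1,\ldots,x_k$ range independently over a constellation $\mathcal{A}\subset\mathbb{C}$ with at least two points. The $2k$ \emph{weight matrices} $A_{iI},A_{iQ}\in\mathbb{C}^{n\times n}$ are linearly independent over $\mathbb{R}$. The \emph{rate} is $k/n$ complex symbols per channel use.
\end{definition}

\begin{definition}[Full diversity]
The code has \emph{full diversity} if the difference of any two distinct codewords is invertible.
\end{definition}

\subsection{Single-Symbol Decodable Codes}

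The code \eqref{eq_code} is called \emph{SSD} if, for all $i\neq l$,
\begin{equation}
\label{eq_ssd}
A_{iI}\perp A_{lI},\qquad A_{iI}\perp A_{lQ},\qquad A_{iQ}\perp A_{lQ}.
\end{equation}
This is the condition for the maximum-likelihood metric to split into one term per symbol \cite{KhR}. An SSD code is \emph{unitary-weight} if all its weight matrices are unitary. Such a code is a COD if, in addition,
\begin{equation}
\label{eq_self}
A_{iI}\perp A_{iQ},\qquad i=1,\ldots,k.
\end{equation}
In \cite{KSR}, the name unitary-weight SSD code is reserved for codes that violate \eqref{eq_self}. Our proof covers both conventions, since the upper bound does not refer to \eqref{eq_self} and the code attaining it violates \eqref{eq_self}.

\section{SSD Codes and Their Normalization}
\label{sec_norm}

It is convenient to replace the two weight matrices of a symbol by the plane that they span.

\begin{definition}[$(n,k)$-family]
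An \emph{$(n,k)$-family} is a list $\V_1,\ldots,\V_k$ of two-dimensional real subspaces of $\mathbb{C}^{n\times n}$ such that
\begin{enumerate}
\item each $\V_i$ contains an invertible matrix, and
\item $X\perp Y$ whenever $X\in\V_i$, $Y\in\V_l$ and $i\neq l$.
\end{enumerate}
It is \emph{normalized} if $I_n\in\V_1$.
\end{definition}

The expression $X^HY+Y^HX$ is bilinear over $\mathbb{R}$, and unitary matrices are invertible. Hence every unitary-weight SSD code gives the $(n,k)$-family
\begin{equation}
\label{eq_planes}
\V_i=\mathbb{R}A_{iI}+\mathbb{R}A_{iQ},\qquad i=1,\ldots,k.
\end{equation}

\begin{lemma}
\label{lem_norm}
If an $(n,k)$-family exists, then a normalized one exists. In a normalized family, the matrices in $\V_2,\ldots,\V_k$ are anti-Hermitian, and matrices from two different spaces among $\V_2,\ldots,\V_k$ anticommute.
\end{lemma}

\begin{IEEEproof}
Choose an invertible matrix in $\V_1$, let $P$ be its inverse, and replace every matrix $X$ of the family by $XP$. This preserves dimensions and invertibility. It preserves orthogonality because
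\begin{equation*}
(XP)^HYP+(YP)^HXP=P^H(X^HY+Y^HX)P.
\end{equation*}
The new family is normalized. For the second statement, $I_n\perp X$ means $X^H=-X$, and for anti-Hermitian $X$ and $Y$, the relation $X\perp Y$ means $XY+YX=O$.
\end{IEEEproof}

\section{The Maximum Rate of Unitary-Weight SSD Codes}
\label{sec_bound}

We first prove the two lemmas that give the upper bound. For a matrix $C$, not necessarily square, put
\begin{equation*}
\Phi(C)=\begin{bmatrix} O & -C^H\\ C & O\end{bmatrix}.
\end{equation*}
The map $\Phi$ is injective and linear over $\mathbb{R}$, and for $C$ and $D$ of the same size,
\begin{equation}
\label{eq_phi}
\Phi(C)^H\Phi(D)=\diag\left(C^HD,\;CD^H\right).
\end{equation}

\begin{lemma}
\label{lem_half}
If an $(n,k)$-family exists and $k\geq 3$, then $n$ is even and an $(n/2,\,k-2)$-family exists.
\end{lemma}

\begin{IEEEproof}
Take a normalized family and an invertible $B\in\V_2$. Since $B$ is anti-Hermitian, $U^HBU$ is diagonal for some unitary $U$. Replacing every $X$ by $U^HXU$ gives another normalized family. So we may assume that
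\begin{equation*}
B=j\diag(d_1,\ldots,d_n),
\end{equation*}
where $d_1,\ldots,d_p$ are positive and $d_{p+1},\ldots,d_n$ are negative.

Let $X\in\V_i$ with $i\geq 3$. By Lemma \ref{lem_norm}, $BX+XB=O$, that is,
\begin{equation*}
(d_r+d_s)X_{rs}=0\quad\text{for all } r,s.
\end{equation*}
Thus $X_{rs}=0$ whenever $d_r$ and $d_s$ have the same sign. In particular, both signs occur, since $\V_3\neq\{O\}$. As $X$ is anti-Hermitian, it follows that $X=\Phi(C)$ for a matrix $C$ of size $(n-p)\times p$. If $X$ is invertible, then
\begin{equation*}
n=\rank X=2\rank C\leq 2\min(p,\,n-p),
\end{equation*}
so $p=n/2$ and $C$ is invertible.

Each of $\V_3,\ldots,\V_k$ contains such an invertible $X$. Hence their preimages $\Phi^{-1}(\V_3),\ldots,\Phi^{-1}(\V_k)$ are two-dimensional real spaces of $\frac n2\times\frac n2$ matrices, each containing an invertible matrix. By the first diagonal block of \eqref{eq_phi}, $\Phi(C)\perp\Phi(D)$ implies $C\perp D$. These $k-2$ spaces are the required family.
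\end{IEEEproof}

\begin{lemma}
\label{lem_base}
There is no $(2,3)$-family.
\end{lemma}

\begin{IEEEproof}
Suppose there is one, and normalize it. By Lemma \ref{lem_norm}, a matrix $X$ in either of $\V_2$, $\V_3$ is anti-Hermitian and anticommutes with an invertible matrix $Y$ in the other. So $\tr(X)=\tr(YXY^{-1})=-\tr(X)$, and $X$ is traceless. The planes $\V_2$ and $\V_3$ therefore lie in the three-dimensional real space
\begin{equation*}
\left\{\begin{bmatrix} jt & -z^*\\ z & -jt\end{bmatrix} : t\in\mathbb{R},\ z\in\mathbb{C}\right\},
\end{equation*}
and so they share a matrix $X\neq O$. But then $X\perp X$, which means $X^HX=O$ and forces $X=O$.
\end{IEEEproof}

The main theorem now follows. The restriction $a\geq 1$ is implicit in \cite{KSR}; it is needed because a single antenna can carry one symbol.

\begin{theorem}[Karmakar, Srinath and Rajan \cite{KSR}]
\label{thm_main}
Let $a\geq 1$. Every $2^a\times 2^a$ unitary-weight SSD code in $k$ complex symbols satisfies
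\begin{equation*}
\frac{k}{2^a}\leq\frac{a}{2^{a-1}},
\end{equation*}
and some such code attains equality.
\end{theorem}

\begin{IEEEproof}
By \eqref{eq_planes}, it is enough to establish two claims.

\smallskip
\noindent\textit{Claim 1: Every $(2^a,k)$-family has $k\leq 2a$.}

Otherwise, keep $2a+1$ of its spaces and apply Lemma \ref{lem_half} $a-1$ times. This produces families with the parameters
\begin{equation*}
(2^a,\,2a+1)\to(2^{a-1},\,2a-1)\to\cdots\to(2,3),
\end{equation*}
contradicting Lemma \ref{lem_base}.

\smallskip
\noindent\textit{Claim 2: There is a $2^a\times 2^a$ unitary-weight SSD code with $k=2a$.}

We first construct, by induction on $a$, pairwise orthogonal unitary matrices $C_1,\ldots,C_{2a}$ of size $m=2^{a-1}$. For $a=1$, take $1$ and $j$. To pass from $a$ to $a+1$, take
\begin{equation*}
I_{2m},\quad j\diag(I_m,-I_m),\quad \Phi(C_1),\ \ldots,\ \Phi(C_{2a}).
\end{equation*}
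These are unitary, by \eqref{eq_phi}. The first is orthogonal to the others because they are anti-Hermitian. The second anticommutes with each $\Phi(C_i)$, and so is orthogonal to it. Finally, for $i\neq l$, \eqref{eq_phi} gives $\Phi(C_i)\perp\Phi(C_l)$, because $C_i\perp C_l$ and
\begin{equation*}
C_iC_l^H+C_lC_i^H=C_i\left(C_l^HC_i+C_i^HC_l\right)C_i^H=O.
\end{equation*}
This completes the induction.

Now, for $i=1,\ldots,2a$, set
\begin{equation}
\label{eq_weights}
A_{iI}=\diag(C_i,C_i),\qquad A_{iQ}=\diag(C_i,-C_i).
\end{equation}
These matrices have size $2^a$, are unitary, and satisfy \eqref{eq_ssd} block by block. They violate \eqref{eq_self}, since $A_{iI}^HA_{iQ}=\diag(I_m,-I_m)$ is Hermitian and non-zero. For arbitrary complex $x_1,\ldots,x_{2a}$, the matrix $S$ in \eqref{eq_code} has the diagonal blocks $\sum_i(x_{iI}\pm x_{iQ})C_i$, so
\begin{equation}
\label{eq_gram}
S^HS=\diag(\sigma_+I_m,\ \sigma_-I_m),
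\end{equation}
where $\sigma_\pm=\sum_{i}(x_{iI}\pm x_{iQ})^2$. If $S=O$, then $\sigma_+=\sigma_-=0$ and every $x_i$ vanishes. Hence the weight matrices are linearly independent over $\mathbb{R}$.
\end{IEEEproof}

As an example, for $4$ transmit antennas, put $u_i=x_{iI}+x_{iQ}$ and $v_i=x_{iI}-x_{iQ}$. Then \eqref{eq_weights} is the rate-one code $S=\diag(G(u),G(v))$, whose blocks have the Alamouti form
\begin{equation*}
G(u)=\begin{bmatrix} u_1+ju_2 & -u_3+ju_4\\ u_3+ju_4 & u_1-ju_2\end{bmatrix}.
\end{equation*}

\section{Diversity and Rate of General SSD Codes}
\label{sec_div}

In the upper bound, unitarity served only to place an invertible matrix in each plane \eqref{eq_planes}. Full diversity does this too, even when every weight matrix is singular, as in the CIODs.

\begin{theorem}
\label{thm_div}
Let $a\geq 1$. The maximum rate of a $2^a\times 2^a$ full-diversity SSD code, over all choices of weight matrices and constellation, is $\frac{a}{2^{a-1}}$.
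\end{theorem}

\begin{IEEEproof}
Take two codewords whose symbols differ only in position $i$. Their difference is a non-zero element of the plane $\V_i$ in \eqref{eq_planes}, and it is invertible by full diversity. So these planes form a $(2^a,k)$-family, and Claim 1 gives $k\leq 2a$.

For equality, use the code \eqref{eq_weights} with a constellation in which every non-zero difference $\delta$ of two points has $\delta_I\neq\pm\delta_Q$. Any finite constellation has this property after a suitable rotation. Applying \eqref{eq_gram} to the difference of two distinct codewords gives $\sigma_+>0$ and $\sigma_->0$, so that difference is invertible.
\end{IEEEproof}

The condition on the constellation is the one found in \cite[Section V]{KSR}. The hypothesis of full diversity cannot simply be dropped: the code $S=\diag(x_1,\ldots,x_{2^a})$ is SSD and has rate $1$, which exceeds $\frac{a}{2^{a-1}}$ for $a\geq 3$.

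\section{Discussion and Concluding Remarks}
\label{sec_disc}

We have reduced the bound $\frac{a}{2^{a-1}}$ for $2^a$ antennas to the case of two antennas, where it follows from $2+2>3$. The same block map $\Phi$ yields the upper bound when used to halve the size, and the optimal codes when used to double it. The further results of \cite{KSR}, on the structure and the coding gain of the optimal codes, are neither used nor reproved here. The method suggests two questions.
\begin{enumerate}
\item The proof of Lemma \ref{lem_half} works for subspaces of any dimension, and so applies to multi-symbol decodable codes. Are there equally short substitutes for Lemma \ref{lem_base} that give the rates obtained in \cite{BaR} for three and four real symbols per group, and the rates for larger groups?
\item Lemma \ref{lem_norm} relies on the codewords being square. Is there a comparable reduction for rectangular SSD codes?
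\end{enumerate}

\end{document}
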